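\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\D{\mathcal D}
\def\bp{\mathbf p}
\def\br{\mathbf r}

\begin{document}

\title[The dimension product formula for hyperbolic sets]{Weighted entropy and the failure of the dimension product formula for hyperbolic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasselblatt and Schmeling conjectured that, generically or under mild hypotheses, the dimension of a hyperbolic set is the sum of the dimensions of its stable and unstable slices. We show that for Hausdorff dimension this formula is false in general. There are smooth horseshoes of arbitrarily large dimension whose slices all have arbitrarily small dimension and whose holonomies are translations. The failure is $C^1$-open among products of surface diffeomorphisms. For affine horseshoes of Bara\'nski type, we prove that the formula holds in ambient dimension at most four and can fail in every higher dimension. We also show that it becomes true for these horseshoes when Hausdorff dimension is replaced by a maximal mean weighted entropy.
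\end{abstract}

\maketitle

\section{Introduction}

Near each of its points $z$, a locally maximal hyperbolic set $\Lambda$ of a diffeomorphism $f$ is homeomorphic to the product of its slices
$$
\Lambda^u(z)=\Lambda\cap W^u_{\rm loc}(z),\qquad \Lambda^s(z)=\Lambda\cap W^s_{\rm loc}(z).
$$
Suppose that $f|_\Lambda$ is topologically mixing and conformal along the stable and unstable directions. Then the thermodynamic formalism gives the dimension of each slice as the zero of a pressure function, and
\begin{equation}\label{e-prod}
\dim_H\Lambda=\dim_H\Lambda^u(z)+\dim_H\Lambda^s(z)
\end{equation}
(see \cite{MM,PV,Tak,Ba96,Pes}). Much less is known without conformality. Hasselblatt and Schmeling \cite{HS} conjectured that \eqref{e-prod}, and its analogue for the upper box dimension, remain true at least generically or under mild hypotheses. The recognized obstacle is that the holonomies need not be Lipschitz. In this paper we show that \eqref{e-prod} can fail by an arbitrarily large amount, even when the holonomies are translations.

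We start from the weighted entropy of Barral and Feng \cite{BF}. A small ball in a self-affine set determines each coordinate for a time inversely proportional to its Lyapunov exponent. Averaging over scales therefore produces a weighted sum of the entropies of a chain of factors. When the exponents depend on the orbit, this average is still a weighted entropy, now with moving weights, and it is additive under products. Hausdorff dimension, however, is governed by the worst scales. We construct a set on which poor scales are unavoidable, although a suitable concatenation of measures is rich at more than half of the scales. Running this concatenation in opposite phases on the past and on the future leaves no poor scale in the hyperbolic set.

By a {\it horseshoe} we mean a locally maximal hyperbolic set on which the map is topologically conjugate to a full shift. Our first result is the following.

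\begin{thm}\label{thm-1}
Let $n\ge3$, $d=2n-1$, $0<w<1$ and $\varepsilon>0$. There is a non-empty open set $\mathcal U\subset{\rm Diff}^1(S^2)^d$ such that for each $(f_1,\ldots,f_d)\in\mathcal U$, the map $f=f_1\times\cdots\times f_d$ has a horseshoe $\Lambda$ with
$$
\dim_H\Lambda>nw-\varepsilon
$$
and
$$
\dim_H\Lambda^u(z)<w+\varepsilon,\quad \dim_H\Lambda^s(z)<w+\varepsilon\qquad\mbox{for all }z\in\Lambda.
$$
Furthermore, $\mathcal U$ contains a $C^\infty$ tuple with the following properties in a suitable chart. The map $f$ is locally affine and symplectic near $\Lambda$, the coordinate lines form a dominated splitting over $\Lambda$, and $\Lambda=K\times K$ for a self-affine set $K\subset\R^d$, so that the holonomies are translations.
\end{thm}

Taking $w$ small and $n$ large, we see that no function of the dimensions of the slices alone bounds $\dim_H\Lambda$. To explain this, and to find where \eqref{e-prod} first breaks down, we need some definitions.

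For $1\le i\le d$, let $\{g_{i,b}\}_{b\in\D_i}$ be a finite family of increasing affine maps sending $[0,1]$ to pairwise disjoint subintervals of $(0,1)$. Given a non-empty set $E\subset\D_1\times\cdots\times\D_d$, put
$$
S_e(x)=(g_{1,e_1}(x_1),\ldots,g_{d,e_d}(x_d)),\qquad e\in E.
$$
We call $\{S_e\}_{e\in E}$ a {\it Bara\'nski system} and its attractor a {\it Bara\'nski sponge} (cf. \cite{Bar,DS}). Let $\{S_e\}$ and $\{S'_e\}$ be Bara\'nski systems in $\R^{d_u}$ and $\R^{d_s}$ with attractors $K^u$ and $K^s$, labelled by the same set of at least two symbols. Then
\begin{equation}\label{e-map}
f(x,y)=(S_e^{-1}x,S'_ey),\qquad (x,y)\in Q_e:=S_e([0,1]^{d_u})\times[0,1]^{d_s},
\end{equation}
extends to a diffeomorphism for which $\Lambda=K^u\times K^s$ is a horseshoe (see \S\ref{S-2.1}). We call $\Lambda$ a {\it Bara\'nski horseshoe of type $(d_u,d_s)$}. Its slices have dimensions $\dim_HK^u$ and $\dim_HK^s$ at every point.

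Let $\bp$ be a probability vector on $E$. Write
$$
\chi_i(\bp)=-\sum_{e\in E}\bp(e)\log g_{i,e_i}'.
$$
For $I\subset\{1,\ldots,d\}$, let $H_I(\bp)$ be the Shannon entropy of the law of $(e_i)_{i\in I}$ under $\bp$, with $H_\emptyset=0$. For $X\in(0,\infty)^d$ define
\begin{equation}\label{e-weighted}
h^X(\bp)=\int_0^\infty H_{\{i:\,X_i\le B\}}(\bp)\,\frac{dB}{B^2}.
\end{equation}
If $X_1\ge\cdots\ge X_d$, this equals $\sum_i a_iH_{\{i,\ldots,d\}}(\bp)$ with $a_1=1/X_1$ and $a_i=1/X_i-1/X_{i-1}$. It is then the $\mathbf a$-weighted entropy of \cite{BF} for the Bernoulli measure $\bp^\N$.

Following Das and Simmons \cite{DS}, we consider continuous families $\br=(\br_t)_{t>0}$ of probability vectors on $E$ such that $\br_{\lambda t}=\br_t$ for some $\lambda>1$ and all $t$. We call $\br$ a {\it cycle} if, in addition, ${\rm supp}\,\br_t=\bigcup_{t'}{\rm supp}\,\br_{t'}$ for a dense set of $t$. This set of $t$ is automatically open. The {\it mean weighted entropy} of a cycle is
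$$
\overline h(\br)=\frac1{\log\lambda}\int_1^\lambda h^{X(t)}(\br_t)\,dt,\qquad\mbox{where }X_i(t)=\int_0^t\chi_i(\br_v)\,dv.
$$
Set $\dim^*K=\sup_\br\overline h(\br)$, the supremum being taken over all cycles.

\begin{thm}\label{thm-2}
Let $K\subset\R^d$ and $K'\subset\R^{d'}$ be Bara\'nski sponges.
\begin{itemize}
\item[(i)] $\dim^*K=\lim_{N\to\infty}\frac1N\dim_HK^N$, where $K^N$ is the $N$-fold Cartesian power.
\item[(ii)] $\dim^*(K\times K')=\dim^*K+\dim^*K'$.
\item[(iii)] If $d\ge2$, then $\dim_HK\le\dim^*K\le\frac d2\dim_HK$.
\end{itemize}
Consequently a Bara\'nski horseshoe satisfies \eqref{e-prod} whenever $\dim^*=\dim_H$ for both $K^u$ and $K^s$. Conversely, each sponge with $\dim^*K>\dim_HK$ is the set $K^u$ of a Bara\'nski horseshoe violating \eqref{e-prod}.
\end{thm}

Our last result identifies the types for which \eqref{e-prod} always holds.

\begin{thm}\label{thm-3}
Consider Bara\'nski horseshoes of type $(d_u,d_s)$.
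\begin{itemize}
\item[(i)] If $\min(d_u,d_s)=1$, then \eqref{e-prod} holds.
\item[(ii)] If $d_u,d_s\ge2$, then
$$
\dim_HK^u+\dim_HK^s\le\dim_H\Lambda\le\frac{d_u}2\dim_HK^u+\frac{d_s}2\dim_HK^s.
$$
\item[(iii)] If $d_u\ge3$, $d_s\ge2$ and $1\le c<d_u/2$, then
$$
\dim_H\Lambda>c\dim_HK^u+\dim_HK^s
$$
for a non-empty open set of parameters $(g_{i,b})$, with suitable fixed digit sets.
\end{itemize}
Hence \eqref{e-prod} holds for all horseshoes of a given type if and only if $\min(d_u,d_s)=1$ or $d_u=d_s=2$. In this class it always holds in ambient dimension at most $4$, and it fails for some horseshoe in each dimension at least $5$.
\end{thm}

By (iii), the constant $d_u/2$ in (ii) is optimal when $d_s=2$, and so is the constant $d/2$ in Theorem \ref{thm-2}(iii). By (ii), the factor $n$ in Theorem \ref{thm-1} is within a factor $2$ of the best possible for Bara\'nski horseshoes.

\begin{rem}
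\begin{itemize}
\item[(1)] Beyond the conformal case, \eqref{e-prod} is known for certain solenoids \cite{HS,MPR} and for average conformal hyperbolic sets \cite{WWCZ}. Its analogue for hyperbolic ergodic measures of $C^{1+\alpha}$ diffeomorphisms is the theorem of Barreira, Pesin and Schmeling \cite{BPS}. See \cite{BG} for a survey. To our knowledge, no transitive locally maximal hyperbolic set violating \eqref{e-prod} was known.

\item[(2)] Theorem \ref{thm-1} refutes the unqualified formula. It also rules out, as sufficient ``mild hypotheses'', smoothness of the holonomies, constancy of the dimension of the slices, a dominated splitting into lines, and genericity among product maps. It does not refute the conjecture for generic diffeomorphisms in the whole space ${\rm Diff}^r$, and it says nothing about box dimension. We do not know whether \eqref{e-prod} can fail in dimension $3$ or $4$ outside the Bara\'nski class.

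\item[(3)] The closest earlier work is that of Das and Simmons \cite{DS}. They introduced cycles, proved the dimension formula recalled in \S\ref{S-2.2}, and found sponges whose dimension exceeds that of every invariant measure. Their gap compares the worst scale of a cycle with constant cycles. Ours compares the worst scale with the mean over scales.

\item[(4)] Making two sets thin at complementary scales is a classical device, going back to Besicovitch and Moran \cite{BM}. The difficulty here is that a slice contains all concatenations at once, and every one of them must have thin scales. Averaging over scales goes back to McMullen \cite{McM} and to Kenyon and Peres \cite{KP}. The planar variational principle is due to Lalley and Gatzouras \cite{LG} and Bara\'nski \cite{Bar}; Proposition \ref{pro-plane} strengthens it from the worst scale to the mean.
\end{itemize}
\end{rem}

Section \ref{S2} collects facts on sponges and horseshoes. Section \ref{S3} contains the main construction and the proof of Theorem \ref{thm-1}. In Section \ref{S4} we study the mean weighted entropy and prove Theorems \ref{thm-2} and \ref{thm-3}.

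\section{Bara\'nski sponges and horseshoes}\label{S2}

\subsection{Products and horseshoes}\label{S-2.1}
For compact subsets of Euclidean spaces we have (see \cite[Chapter 7]{Fal})
\begin{equation}\label{e-marstrand}
\dim_HK+\dim_HK'\le\dim_H(K\times K')\le\dim_HK+\overline{\dim}_BK'.
\end{equation}
Products and coordinate projections of Bara\'nski sponges are Bara\'nski sponges. An iterate of a Bara\'nski system is a Bara\'nski system with the same attractor.

The boxes $Q_e$ in \eqref{e-map} are pairwise disjoint, and so are their images. Each branch is affine and preserves orientation. By the disc theorem \cite[Chapter 8, \S3]{Hir}, the branches extend to a compactly supported $C^\infty$ diffeomorphism $f$ of $\R^{d_u+d_s}$, and hence to a diffeomorphism of the sphere.

The orbit of $(x,y)$ stays in $\bigcup_eQ_e$ at all times if and only if $x\in K^u$ and $y\in K^s$. The set $K^u\times K^s$ lies in the interior of $\bigcup_eQ_e$, and itineraries conjugate $f$ on it to the full shift. So it is a horseshoe. Its local unstable manifolds are horizontal and its local stable manifolds are vertical. Thus $\Lambda^u(z)$ lies in a translate of $K^u$ and contains an affine copy of $K^u$, and similarly for $\Lambda^s(z)$.

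If the cardinalities of two Bara\'nski systems are positive powers of the same integer $\ge2$, then suitable iterates have the same cardinality. In this case their attractors are the sets $K^u$ and $K^s$ of a Bara\'nski horseshoe.

\subsection{The dimension formula}\label{S-2.2}
For a cycle $\br$ and $B>0$, put $I(t,B)=\{i:X_i(t)\le B\}$ and
\begin{equation}\label{e-delta}
\delta(\br,B)=\frac1B\int_0^\infty H_{I(t,B)}(\br_t)\,dt.
\end{equation}
This function is continuous in $B$ and satisfies $\delta(\br,\lambda B)=\delta(\br,B)$.

\begin{pro}[{\cite[\S2]{DS}}]\label{pro-DS}
For each Bara\'nski sponge $K$,
$$
\dim_HK=\sup_\br\ \min_{B>0}\delta(\br,B),
$$
where $\br$ ranges over all cycles. For fixed digit sets, $\dim_HK$ depends continuously on the maps $g_{i,b}$.
\end{pro}

Our cycles are those called non-degenerate in \cite{DS}. For the constant cycle $\bp$, the substitution $B'=B/t$ gives $\delta(\bp,B)=h^{\chi(\bp)}(\bp)$. Therefore
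\begin{equation}\label{e-bern}
h^{\chi(\bp)}(\bp)\le\dim_HK\qquad\mbox{for every }\bp.
\end{equation}

\subsection{Perturbations in the plane}
The next lemma is essentially due to Palis and Viana \cite{PV}. We include a proof in the case we need.

\begin{lem}\label{lem-holder}
Let $f$ be a diffeomorphism of $S^2$ given by \eqref{e-map}, where both systems equal the same one-dimensional system $\{g_b\}$. Let $\beta<1$. If $\tilde f$ is sufficiently $C^1$-close to $f$, then the conjugacy between the horseshoe of $f$ and its continuation is $\beta$-H\"older, and so is its inverse.
\end{lem}

\begin{proof}
By structural stability \cite[\S18.2]{KH}, the continuation is a horseshoe in the interior of $\bigcup_bQ_b$, and the conjugacy preserves itineraries. Write $r_b=g_b'$, use the maximum norm, and fix $0<\alpha<1$. If $\tilde f$ is close to $f$, each matrix $M$ in the convex hull of $D\tilde f(Q_b)$ has the following properties:
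\begin{itemize}
\item $\|M\|,\|M^{-1}\|\le r_b^{-1-\alpha}$;
\item $M$ preserves the cone $\{|x|\ge|y|\}$ and expands it by at least $r_b^{-1+\alpha}$;
\item $M^{-1}$ does the same for the cone $\{|y|\ge|x|\}$.
\end{itemize}

Let $z\ne z'$ be points of the continuation in the same box, and let $(b_k)$ be the itinerary of $z$. Let $-m<k<n$ be the maximal interval around $0$ on which the two itineraries agree, where $m$ or $n$ may be infinite. Put
$$
U=\prod_{0\le k<n}r_{b_k},\qquad V=\prod_{-m<k<0}r_{b_k},\qquad v_k=\tilde f^kz-\tilde f^kz'.
$$
The boxes are convex, so $v_{k+1}=M_kv_k$ for $-m<k<n$, with $M_k$ as above. The norms $|v_n|$ and $|v_{-m+1}|$, when defined, are bounded below by a positive constant. Also $|v_k|\le1$ for all $k$, and $v_0$ lies in one of the two cones. Hence
$$
C^{-1}\max(U,V)^{1+\alpha}\le|z-z'|\le\max(U,V)^{1-\alpha}.
$$
The same bounds hold for $f$, and $U,V$ depend only on the itineraries. It suffices to choose $\alpha$ with $(1-\alpha)/(1+\alpha)\ge\beta$.
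\end{proof}

\section{Concatenations in opposite phases}\label{S3}

\subsection{Axial sponges}\label{S-3.1}
Fix $d\ge2$, a matrix $A=(a_{ji})_{1\le j,i\le d}$ with positive entries, and $0<w<1$. For large $R$, choose integers $N_1,\ldots,N_d$ such that
\begin{equation}\label{e-N}
e^{wa_{jj}R}\le N_j\le4e^{wa_{jj}R}\quad\mbox{and}\quad N_1+\cdots+N_d\mbox{ is a power of }2.
\end{equation}
This is possible: if each $N_j$ ranges from $\lceil e^{wa_{jj}R}\rceil$ to twice that number, the sum takes all integer values in an interval of the form $[N,2N]$. Put
$$
\D_i=\{(i,k):1\le k\le N_i\}\cup\{(j,0):j\ne i\}.
$$
Let $g_{i,(j,k)}$ have ratio $e^{-a_{ji}R}$. Since $w<1$, the sum of these ratios over $\D_i$ tends to $0$ as $R\to\infty$. So for large $R$ the images of $[0,1]$ can be placed disjointly in $(0,1)$.

For $1\le j\le d$ and $1\le k\le N_j$, let $e(j,k)$ be the symbol whose $j$-th digit is $(j,k)$ and whose other digits are all $(j,0)$. We say that it has {\it type} $j$. Thus the symbols of type $j$ differ from one another only in the $j$-th coordinate. We call the attractor $K(A,w,R)$ of the resulting system an {\it axial sponge}.

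For a sequence of types $\omega\in\{1,\ldots,d\}^\N$ and an integer $t\ge0$, let $L_j(t)$ be the number of letters $j$ among $\omega_1,\ldots,\omega_t$. For $B\ge0$ define
$$
X_i(t)=\sum_{j=1}^da_{ji}L_j(t),\qquad t_i(B)=\max\{t:X_i(t)\le B\}.
$$
For $B>0$ define
$$
\rho_i(B)=\frac{a_{ii}L_i(t_i(B))}B\in[0,1],\qquad\rho_\omega(B)=\sum_{i=1}^d\rho_i(B).
$$
The {\it profile} $\rho_\omega$ depends only on $A$ and $\omega$. It plays the role of \eqref{e-delta}, with the entropy of the choice of types neglected.

\begin{lem}\label{lem-axial}
Let $K=K(A,w,R)$ and $a_*=\min_{j,i}a_{ji}$.
\begin{itemize}
\item[(i)] Suppose that $\sigma>1$ and $\liminf_{m\to\infty}\rho_\omega(\sigma^m)\le c$ for every $\omega$. Then
$$
\dim_HK\le wc+\frac{\log(4d)}{a_*R}.
$$
\item[(ii)] Let $K'=K(A',w',R)$ be another axial sponge, with profiles $\rho'_{\omega'}$. For all $\omega$ and $\omega'$,
$$
\dim_H(K\times K')\ge\liminf_{B\to\infty}\big(w\rho_\omega(B)+w'\rho'_{\omega'}(B)\big).
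$$
\end{itemize}
\end{lem}

\begin{proof}
Let $K_\omega$ be the set of points of $K$ whose sequence of types is $\omega$, and let $a^*=\max a_{ji}$. The $i$-th projection of $K_\omega$ is covered by $N_i^{L_i(t_i(B))}$ disjoint basic intervals of generation $t_i(B)$. They have the common length
$$
e^{-RX_i(t_i(B))}\in[e^{-RB},\,e^{Ra^*}e^{-RB}].
$$

(i) We have $t_i(B)\le B/a_*$, and hence $\sum_iL_i(t_i(B))\le B/a_*$. By \eqref{e-N}, the products of the above intervals cover $K_\omega$ by at most $4^{B/a_*}e^{wRB\rho_\omega(B)}$ boxes. These boxes and the number $\rho_\omega(B)$ depend only on the first $\lfloor B/a_*\rfloor+1$ letters of $\omega$.

Fix $\gamma>0$, and let $F_m$ be the union of the sets $K_\omega$ with $\rho_\omega(\sigma^m)\le c+\gamma$. With $B=\sigma^m$, the set $F_m$ is covered by at most
$$
d\,(4d)^{B/a_*}e^{wRB(c+\gamma)}
$$
boxes of diameter $O(e^{-RB})$. Each point of $K$ lies in infinitely many $F_m$. Summing over $m\ge m_0$ and letting $m_0\to\infty$, we see that $\mathcal H^s(K)=0$ for $s>w(c+\gamma)+\log(4d)/(a_*R)$. Now let $\gamma\to0$.

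(ii) Choose the symbols independently, the $m$-th one uniformly among those of type $\omega_m$. This defines a probability measure $\nu_\omega$ on $K_\omega$. The $i$-th coordinate depends only on the choices made at times of type $i$, so the coordinates are independent. Each of the above intervals in the $i$-th coordinate has mass $N_i^{-L_i(t_i(B))}$, and an interval of length $e^{-RB}$ meets at most two of them.

Hence every cube of side $e^{-RB}$ with sides parallel to the axes has $\nu_\omega$-measure at most $2^de^{-wRB\rho_\omega(B)}$. The same holds for $\nu_{\omega'}$. Apply the mass distribution principle to $\nu_\omega\times\nu_{\omega'}$.
\end{proof}

\subsection{Poor scales and rich scales}
For $\Gamma\ge1$ and $\sigma>1$, consider the matrix $A$ given by
\begin{equation}\label{e-A}
a_{ji}=\begin{cases}\Gamma/\sigma&\mbox{if }j<i,\\ 1&\mbox{if }j=i,\\ \Gamma\sigma&\mbox{if }j>i.\end{cases}
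\end{equation}
We first show that every sequence of types has poor scales.

\begin{lem}\label{lem-poor}
For the matrix \eqref{e-A} and every $\omega$,
$$
\liminf_{m\to\infty}\rho_\omega(\sigma^m)\le1+d/\Gamma.
$$
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{e-conflict}
\min\{\rho_k(B),\rho_i(\sigma B)\}\le1/\Gamma\qquad\mbox{whenever }i<k.
\end{equation}
Put $t=t_k(B)$ and $t'=t_i(\sigma B)$. If $t\le t'$, then
$$
\sigma B\ge X_i(t')\ge a_{ki}L_k(t)=\Gamma\sigma B\rho_k(B).
$$
If $t>t'$, then
$$
B\ge X_k(t)\ge a_{ik}L_i(t')=\Gamma B\rho_i(\sigma B).
$$
This proves \eqref{e-conflict}.

Let $I_m=\{i:\rho_i(\sigma^m)>1/\Gamma\}$. Suppose that $\#I_m\ge2$ for all large $m$. Then \eqref{e-conflict} gives
$$
\max I_{m+1}>\min I_{m+1}\ge\max I_m
$$
for all large $m$, which is impossible. So $\#I_m\le1$ infinitely often, and for these $m$ we have $\rho_\omega(\sigma^m)\le1+d/\Gamma$.
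\end{proof}

The next lemma gives sequences that are rich over long ranges of scales.

\begin{lem}\label{lem-rich}
Let $\tau\ge2$, $q\ge2$, $0\le p<q$, $1\le n\le d$ and $\theta\ge0$ be integers. Take $\sigma=\tau^q$ in \eqref{e-A}, and put $P=2q+p$, $\eta=4d\Gamma/\tau$ and
$$
J_i=\begin{cases}[1-q,\ 0]&\mbox{if }i<n,\\ [1-q,\ p]&\mbox{if }i=n,\\ [1-q+p,\ p]&\mbox{if }i>n.\end{cases}
$$
There is a sequence $\omega$ such that $\rho_i(B)\ge1-\eta$ whenever $\log_\tau B\in J_i+Pm+\theta$ for some integer $m\ge1$.
\end{lem}

\begin{proof}
We may assume that $\eta<1$. Put $T_m=\tau^{Pm+\theta}$. Let $W_m$ be the word consisting of a run of $1$'s, then a run of $2$'s, and so on up to a run of $d$'s. The $i$-th run has length $\tau^{\max J_i}T_m$, which is $T_m$ for $i<n$ and $\tau^pT_m$ for $i\ge n$. Let $\omega=W_1W_2\cdots$.

Fix $m$ and $i$, and let $x$ be the value of $X_i$ just before the $i$-th run of $W_m$. The words $W_1,\ldots,W_{m-1}$ have total length at most
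$$
2d\tau^{p-P}T_m=2d\tau^{-2q}T_m.
$$
All entries of $A$ are at most $\Gamma\tau^q$, so these words contribute at most $2d\Gamma\tau^{-q}T_m$ to $x$. The earlier runs of $W_m$ have types $j<i$. They contribute at most $d\Gamma\tau^{-q}T_m$ if $i\le n$, and at most $d\Gamma\tau^{p-q}T_m$ if $i>n$. In both cases
$$
x\le\frac{3d\Gamma}\tau\,\tau^{\min J_i}T_m.
$$

Now let $\log_\tau B\in J_i+Pm+\theta$. Then $x\le3d\Gamma B/\tau<B$ and $B\ge\tau$, and the $i$-th run of $W_m$ has length at least $B$. Each letter of this run increases $X_i$ by $1$. So its first $\lfloor B-x\rfloor$ letters occur no later than time $t_i(B)$. Therefore
$$
\rho_i(B)\ge\frac{B-x-1}B\ge1-\eta.\qedhere
$$
\end{proof}

\subsection{The proof of Theorem \ref{thm-1}}
Choose $\Gamma\ge1$ with $d/\Gamma<\varepsilon/2$. Then choose an integer $\tau$ so large that $\eta=4d\Gamma/\tau$ satisfies $\eta<\min(1,\varepsilon/n)$. Take $q=4$, $p=2$ and $\sigma=\tau^4$, and let $K=K(A,w,R)$ with $A$ as in \eqref{e-A}. By Lemmas \ref{lem-axial}(i) and \ref{lem-poor}, for large $R$ we have
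\begin{equation}\label{e-small}
\dim_HK<w+\varepsilon.
\end{equation}

In Lemma \ref{lem-rich} we now have $P=10$, and $J_i$ equals $[-3,0]$, $[-3,2]$ or $[-1,2]$ according as $i<n$, $i=n$ or $i>n$. Since $d=2n-1$, each point of $[-3,2]$ belongs to at least $n$ of the intervals $J_i$. Let $\omega$ and $\omega'$ be the sequences corresponding to $\theta=0$ and $\theta=5$. The intervals $[-3,2]+10m+\theta$, with $m\ge1$ and $\theta\in\{0,5\}$, cover $[7,\infty)$. Hence
$$
\rho_\omega(B)+\rho_{\omega'}(B)\ge n(1-\eta)\qquad\mbox{for all }B\ge\tau^7.
$$
Lemma \ref{lem-axial}(ii) gives
\begin{equation}\label{e-large}
\dim_H(K\times K)\ge nw(1-\eta)>nw-\varepsilon.
\end{equation}

Since $\sigma>\Gamma$, each row of $A$ is non-increasing. Multiply the ratios of the maps $g_{i,b}$ by $\zeta^{d-i}$, with $\zeta<1$ close to $1$, and keep the notation $K$ for the new attractor. Then
\begin{equation}\label{e-dom}
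g'_{1,e_1}<\cdots<g'_{d,e_d}\qquad\mbox{for every }e\in E.
\end{equation}
By the continuity in Proposition \ref{pro-DS}, we still have $\dim_HK<w+\varepsilon$ and $\dim_H(K\times K)>nw-\varepsilon$.

For each $i$, let $f_i$ be a $C^\infty$ diffeomorphism of $S^2$ given by \eqref{e-map} with both systems equal to $\{g_{i,b}\}_{b\in\D_i}$. Denote its boxes by $Q_{i,b}$. On $\prod_iQ_{i,e_i}$, and after reordering the coordinates, the product $f=f_1\times\cdots\times f_d$ is
$$
(x,y)\mapsto(S_e^{-1}x,S_ey).
$$
Thus the maximal invariant set in $\bigcup_{e\in E}\prod_iQ_{i,e_i}$ is the Bara\'nski horseshoe $\Lambda=K\times K$. It satisfies the required dimension bounds. Near $\Lambda$ the map preserves $\sum_idx_i\wedge dy_i$, and by \eqref{e-dom} the coordinate lines form a dominated splitting.

Finally, let each $\tilde f_i$ be $C^1$-close to $f_i$, and let $\phi_i$ be the conjugacy of Lemma \ref{lem-holder}. Put $\phi=\phi_1\times\cdots\times\phi_d$. The set $\phi(\Lambda)$ consists of the points of the product of the $d$ perturbed horseshoes whose joint itinerary lies in $E^{\mathbb Z}$. It is therefore a horseshoe of $\tilde f_1\times\cdots\times\tilde f_d$.

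The map $\phi$ preserves itineraries, so each sufficiently small local slice of $\phi(\Lambda)$ lies in the image of a translate of $K\times\{0\}$ or of $\{0\}\times K$. Both $\phi$ and $\phi^{-1}$ are $\beta$-H\"older. Hence
$$
\dim_H\phi(\Lambda)\ge\beta\dim_H(K\times K),
$$
and all slices of $\phi(\Lambda)$ have dimension at most $\beta^{-1}\dim_HK$. Choosing $\beta$ close to $1$ gives the open set $\mathcal U$. \qed

\section{The mean weighted entropy}\label{S4}

\subsection{Averaging over scales}

\begin{lem}\label{lem-mean}
For each cycle $\br$ with period $\lambda$,
$$
\overline h(\br)=\frac1{\log\lambda}\int_1^\lambda\delta(\br,B)\,\frac{dB}B.
$$
In particular, $\overline h(\br)$ does not depend on the choice of the period, and $\dim_HK\le\dim^*K$.
\end{lem}

\begin{proof}
Since $X(\lambda t)=\lambda X(t)$, the measure $H_{I(t,B)}(\br_t)B^{-2}\,dt\,dB$ on $(0,\infty)^2$ is invariant under $(t,B)\mapsto(\lambda t,\lambda B)$. The sets $\{1\le t<\lambda\}$ and $\{1\le B<\lambda\}$ are fundamental domains for this map, so they have the same measure. By \eqref{e-weighted} and \eqref{e-delta}, this is the stated identity. The last assertion follows from Proposition \ref{pro-DS}.
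\end{proof}

In the plane the weights move in a one-parameter family, up to a scalar factor. This prevents any gain from oscillation.

\begin{pro}\label{pro-plane}
If $K\subset\R^2$ is a Bara\'nski sponge, then $\dim^*K=\dim_HK$.
\end{pro}

\begin{proof}
Let $s=\dim_HK$ and let $\br$ be a cycle. We must show that $\overline h(\br)\le s$. For $u>0$ put
$$
\Phi(u,\bp)=h^{(u,1)}(\bp)-s\chi_2(\bp),\qquad\Psi(u,\bp)=\chi_1(\bp)-u\chi_2(\bp).
$$
Both functions are continuous. In the variable $\bp$, the first is concave and the second is affine. Note that $h^{cX}=h^X/c$ for $c>0$. If $\Psi(u,\bp)=0$, then $\chi(\bp)=\chi_2(\bp)(u,1)$, and so \eqref{e-bern} gives $\Phi(u,\bp)\le0$. By the minimax theorem \cite{Sion}, for each $u$,
$$
\inf_{\ell\in\R}\max_\bp\big(\Phi(u,\bp)-\ell\Psi(u,\bp)\big)=\max_\bp\inf_{\ell\in\R}\big(\Phi(u,\bp)-\ell\Psi(u,\bp)\big)\le0.
$$

Fix $\varepsilon>0$. For each $u$, the set of $\ell$ with $\max_\bp(\Phi-\ell\Psi)<\varepsilon$ is non-empty and convex. Each of its elements also works for all nearby values of $u$. A partition of unity gives a continuous function $\ell$ on $(0,\infty)$ such that
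\begin{equation}\label{e-lagrange}
\Phi(u,\bp)\le\varepsilon+\ell(u)\Psi(u,\bp)\qquad\mbox{for all }u\mbox{ and }\bp.
\end{equation}

Now set $u(t)=X_1(t)/X_2(t)$. Then
$$
u(\lambda)=u(1),\qquad u'(t)=\frac{\Psi(u(t),\br_t)}{X_2(t)},\qquad\int_1^\lambda\frac{\chi_2(\br_t)}{X_2(t)}\,dt=\log\lambda.
$$
Using \eqref{e-lagrange}, we obtain
\begin{align*}
(\overline h(\br)-s)\log\lambda&=\int_1^\lambda\frac{\Phi(u(t),\br_t)}{X_2(t)}\,dt\\
&\le\varepsilon\int_1^\lambda\frac{dt}{X_2(t)}+\int_1^\lambda\ell(u(t))u'(t)\,dt.
\end{align*}
The last integral vanishes because $u(\lambda)=u(1)$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{thm-2}}
Let $\br$ be a cycle for a product $K_1\times\cdots\times K_N$ of sponges. Its marginals $\br^1,\ldots,\br^N$ are cycles, and each function $X_i$ depends only on the corresponding marginal. By subadditivity of entropy,
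\begin{equation}\label{e-sub}
\delta(\br,B)\le\sum_{j=1}^N\delta(\br^j,B),
\end{equation}
with equality if $\br_t=\br^1_t\otimes\cdots\otimes\br^N_t$ for all $t$. By Lemma \ref{lem-mean},
\begin{equation}\label{e-sub2}
\dim_H(K_1\times\cdots\times K_N)\le\dim^*(K_1\times\cdots\times K_N)\le\sum_{j=1}^N\dim^*K_j.
\end{equation}

(i) By \eqref{e-sub2}, $\dim_HK^N\le N\dim^*K$. Conversely, let $\br$ be a cycle for $K$ with period $\lambda$, and put $\br^j_t=\br_{\lambda^{j/N}t}$ for $1\le j\le N$. A change of variables gives $\delta(\br^j,B)=\delta(\br,\lambda^{j/N}B)$. The product of the $\br^j$ is a cycle, since a finite intersection of open dense sets is dense. By Proposition \ref{pro-DS} and the case of equality in \eqref{e-sub},
$$
\frac1N\dim_HK^N\ge\min_{B>0}\frac1N\sum_{j=1}^N\delta(\br,\lambda^{j/N}B).
$$
These Riemann sums converge to $\overline h(\br)$, uniformly in $B$, by Lemma \ref{lem-mean}. This proves (i).

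(ii) One inequality is \eqref{e-sub2}. The other follows from (i), since \eqref{e-marstrand} gives
$$
\dim_H(K\times K')^N\ge\dim_HK^N+\dim_H(K')^N.
$$

(iii) For $i<k$, let $K_{ik}$ be the projection of $K$ onto the coordinates $i$ and $k$. Let $\br^{ik}$ be the corresponding image of a cycle $\br$. Each index lies in exactly $d-1$ pairs, so Shearer's inequality \cite{CGFS} gives
$$
H_I(\bp)\le\frac1{d-1}\sum_{i<k}H_{I\cap\{i,k\}}(\bp)
$$
for all $I$ and $\bp$. By \eqref{e-weighted} and Proposition \ref{pro-plane},
$$
\overline h(\br)\le\frac1{d-1}\sum_{i<k}\overline h(\br^{ik})\le\frac1{d-1}\sum_{i<k}\dim_HK_{ik}\le\frac d2\dim_HK.
$$
The lower bound in (iii) is contained in Lemma \ref{lem-mean}.

If $\dim^*=\dim_H$ for both $K^u$ and $K^s$, then \eqref{e-prod} follows from \eqref{e-marstrand} and \eqref{e-sub2}. If $\dim^*K>\dim_HK$, then by (i) and \eqref{e-marstrand} there is an $N\ge1$ with
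$$
\dim_HK^{N+1}>\dim_HK+\dim_HK^N.
$$
The systems defining $K$ and $K^N$ have $\#E$ and $(\#E)^N$ maps. By \S\ref{S-2.1}, there is a Bara\'nski horseshoe with $K^u=K$ and $K^s=K^N$, and it violates \eqref{e-prod}. \qed

\subsection{The proof of Theorem \ref{thm-3}}
A one-dimensional Bara\'nski sponge is a strongly separated self-similar set, so its Hausdorff and box dimensions coincide. Thus (i) follows from \eqref{e-marstrand}. Part (ii) follows from \eqref{e-marstrand}, \eqref{e-sub2} and Theorem \ref{thm-2}(iii).

To prove (iii), we may assume that $d_s=2$. Indeed, adding a coordinate with a single digit does not change any Hausdorff dimension. Write $d=d_u$. We shall use a planar sponge to absorb the oscillation of the profile of a sponge in $\R^d$.

\smallskip
{\it Step 1. The unstable sponge.} Since $c<d/2$, we can choose $\Gamma$ and $q$, and then $\tau$, so large that
\begin{equation}\label{e-choice}
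c\Big(1+\frac d\Gamma\Big)<c_1:=\frac{d(q-1)}{2q}(1-\eta),\qquad\mbox{where }\eta=\frac{4d\Gamma}\tau.
\end{equation}
Let $A$ be given by \eqref{e-A} with $\sigma=\tau^q$. Let $\omega$ be the sequence of Lemma \ref{lem-rich} with $p=\theta=0$. Then $P=2q$ and $J_i=[1-q,0]$ for all $i$. For large $B$, at least $q-1$ of the numbers $\log_\tau B-j$, $0\le j<P$, lie in $\bigcup_{m\ge1}([1-q,0]+Pm)$. Hence
\begin{equation}\label{e-avg}
\overline\rho(B):=\frac1P\sum_{j=0}^{P-1}\rho_\omega(B/\tau^j)\ge c_1\qquad\mbox{for all large }B.
\end{equation}
Put $\kappa=1/(4dP\tau^P)$ and $K=K(A,\kappa/2,R)$. By Lemmas \ref{lem-axial}(i) and \ref{lem-poor},
\begin{equation}\label{e-Ku}
\dim_HK\le\frac\kappa2\Big(1+\frac d\Gamma\Big)+O(1/R).
\end{equation}

\smallskip
{\it Step 2. The stable sponge.} Let $A'$ be the $2\times2$ matrix with $a'_{j1}=1$ and $a'_{j2}=\tau$ for $j=1,2$, and let $K'=K(A',1/2,R)$. For every $\omega'\in\{1,2\}^\N$ we have $t_1(B)=\lfloor B\rfloor$ and $t_2(B)=\lfloor B/\tau\rfloor$. Let $L_1'(t)$ count the letters $1$ among the first $t$ letters of $\omega'$, and put $G(B)=L'_1(\lfloor B\rfloor)/B$. Then
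\begin{equation}\label{e-partner}
\rho'_{\omega'}(B)=1+G(B)-G(B/\tau)+O(1/B).
\end{equation}
Since $G$ is bounded, the Ces\`aro means of $\rho'_{\omega'}(\tau^m)$ tend to $1$. By Lemma \ref{lem-axial}(i),
\begin{equation}\label{e-Ks}
\dim_HK'\le\frac12+O(1/R).
\end{equation}

\smallskip
{\it Step 3. Absorbing the oscillation.} For the sequence $\omega$ of Step 1, let
$$
M(B)=\sum_{i=1}^dL_i(t_i(B)),
$$
so that $M(0)=0$ and $M(B)=B\rho_\omega(B)$ for $B>0$. The function $M$ is non-decreasing. Each letter $i$ increases $X_i$ by $1$, so $M$ increases by at most $2d$ on any interval of length at most $1$. Define
$$
F(B)=\frac B2-\kappa\sum_{j=0}^{P-1}\frac{P-1-j}P\,\tau^jM(B/\tau^j).
$$
By the choice of $\kappa$, the subtracted term increases by at most $1/2$ on any interval of length at most $1$. Thus $F(0)=0$, $0\le F(t+1)-F(t)\le1/2$, and $|F(B)-F(\lfloor B\rfloor)|\le1/2$.

Consequently there is a sequence $\omega'\in\{1,2\}^\N$ with $L'_1(t)=\lfloor F(t)\rfloor$ for all integers $t\ge0$. For this sequence,
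$$
G(B)=\frac12-\kappa\sum_{j=0}^{P-1}\frac{P-1-j}P\,\rho_\omega(B/\tau^j)+O(1/B).
$$
Substituting into \eqref{e-partner} and summing by parts, we get
$$
\rho'_{\omega'}(B)=1+\kappa\big(\overline\rho(B)-\rho_\omega(B)\big)+O(1/B).
$$
Therefore
$$
\frac\kappa2\rho_\omega(B)+\frac12\rho'_{\omega'}(B)=\frac12+\frac\kappa2\overline\rho(B)+O(1/B).
$$
By Lemma \ref{lem-axial}(ii) and \eqref{e-avg},
$$
\dim_H(K\times K')\ge\frac12+\frac\kappa2c_1.
$$
Comparing this with \eqref{e-choice}, \eqref{e-Ku} and \eqref{e-Ks}, we obtain for large $R$
$$
\dim_H(K\times K')>c\dim_HK+\dim_HK'.
$$

By \eqref{e-N} and \S\ref{S-2.1}, the set $K\times K'$ is a Bara\'nski horseshoe. By the continuity in Proposition \ref{pro-DS}, the strict inequality persists under small changes of the maps $g_{i,b}$. This proves (iii).

The final assertion follows from (i), (ii), and (iii) with $c=1$, after replacing $f$ by $f^{-1}$ if necessary. \qed

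\end{document}
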